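\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CH}{\operatorname{CH}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\h}{\mathfrak{h}}

\begin{document}

\title{Fibrations and the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Let $f : X \to B$ be a surjective morphism of smooth projective
varieties over a field $k$, and set $d = \dim X$ and $e = d - \dim B$.
Chow groups have rational coefficients, and $\Omega$ is a universal
domain containing $k$. Suppose that $\CH_l(X_b) = \Q$ for all
$0 \leq l < n$ and all $b \in B(\Omega)$. When $f$ is flat, the main
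theorem of Vial's paper \cite[Theorem 4.2]{Vial} gives an isomorphism
of Chow motives
\begin{equation} \label{E:dec}
  \h(X) \cong \bigoplus_{i=0}^{e} \h(B)(i) \oplus (Z,r,n),
\end{equation}
with $Z$ smooth and projective over $k$ of dimension $d-2n$. We give a
simpler proof of this result; see Theorem \ref{T:main}. The proof works
over any field and does not use flatness. The generalised projective
bundle formula \cite[Theorem 3.2]{Vial} comes out along the way, again
without flatness; see Theorem \ref{T:bundle}.

The argument of \cite{Vial} runs as follows. A triangular matrix splits
off $\bigoplus_i \h(B)(i)$ and leaves a complement $(X,q)$. A
localisation argument, together with a comparison of very general and
geometric generic fibres, shows that the first $n$ Chow groups of
$(X,q)$ vanish over $\Omega$. The idempotent $q$ is checked to be
self-dual. One must then return from Chow groups to motives, and this
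is done by quoting \cite[Theorem 2.1 and Corollary 2.2]{VialCK}, two
statements credited there to Kahn and to Gorchinskiy. They lower the
dimension one unit at a time, $n$ times for the motive and $n$ times
for its dual. Each step takes a Bloch--Srinivas decomposition
\cite{BS}, an alteration and a new idempotent. We know of no other
proof of \eqref{E:dec} in this generality. The later papers
\cite{Bouali,CDN} obtain finer, relative decompositions for more
special morphisms.

Here we avoid the passage to Chow groups and back, by applying the
localisation argument to the diagonal of $X$ itself. A single induction
shows that, up to terms killed by $q$, the diagonal is a cycle $A$
supported on $Y \times X$ with $\dim Y \leq d-n$. Since the diagonal is
symmetric, it follows that
\begin{equation} \label{E:key}
  q = q \circ A \circ {}^tA \circ q.
\end{equation}
If $S \to Y$ is an alteration, then $A \circ {}^tA$ factors through the
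self-intersection of $S$ over $X$. This is a cycle of dimension $d-2n$,
and it supplies $Z$. Thus the self-duality of $q$, the Chow groups of
$X_\Omega$ and the results of \cite{VialCK} are not needed, and there
is no induction on $n$. Apart from standard intersection theory, the
only input is de Jong's theorem \cite{dJ}, on which \cite{VialCK} also
relies.

Several ingredients are borrowed, and are proved again below. Lemma
\ref{L:split} and the idempotent $q$ come from \cite[\S 1]{Vial}. Lemma
\ref{L:fibres} is a version of \cite[Lemma 2.2]{Vial}, proved by the
usual device of embedding a finitely generated field in $\Omega$, as in
\cite{BS}. The induction in Proposition \ref{P:moving} is modelled on
\cite[Proposition 3.1]{Vial}. When $B$ is a point, Corollary
\ref{C:diagonal} is the decomposition of the diagonal of Paranjape
\cite{Paranjape} and Laterveer \cite{Laterveer}. Lemma \ref{L:factor}
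goes back, for $n=1$, to Kahn and Sujatha \cite{KS}, and factorisations
of this kind for general $n$ are used by Bondarko and Sosnilo
\cite{BoS}. Our contribution is to run the induction on the diagonal
with a remainder term, and to conclude by \eqref{E:key}.

\subsection*{Notations.}
The field $k$ is arbitrary, and $\Omega \supseteq k$ is algebraically
closed of infinite transcendence degree over the prime field. As in
\cite{Vial}, varieties are reduced but need not be connected, and a
variety of negative dimension is empty. From now on $f : X \to B$ is a
projective surjective morphism of quasi-projective varieties, $X$ has
pure dimension $d$, and $B$ is smooth and irreducible of dimension
$d_B = d-e$. We fix an embedding $X \subseteq \mathbf{P}^N$ and write
$h$ for the hyperplane class. The \emph{degree} of a $j$-cycle $\alpha$
on a fibre of $f$ is the degree of the zero-cycle $h^j\alpha$. The
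pullback $f^*$ is that of \cite[\S 8.1]{Fulton}; it is the flat
pullback if $f$ is flat.

We use two standard properties of Chow groups with rational
coefficients. Extension of the base field is injective, and is
bijective if the extension is purely inseparable. Pushforward along a
proper surjective morphism is surjective, and is bijective if the
morphism is a finite universal homeomorphism.

Motives are covariant. For $S$ and $T$ smooth, projective and
equidimensional,
$$\Hom\big(\h(S)(a),\h(T)(a')\big) = \CH_{\dim S + a - a'}(S \times T),$$
and $(S,r,a)$ is the image of an idempotent $r$ on $\h(S)(a)$. We write
${}^t\gamma$ for the transpose of a correspondence $\gamma$, and
$\Gamma_u$ for the graph of a morphism $u$. By \cite[Proposition
16.1.1]{Fulton}, whenever the composites are defined,
\begin{equation} \label{E:graphs}
  \Gamma_u \circ \gamma = (\id \times u)_*\gamma, \qquad
  {}^t\Gamma_u \circ \gamma = (\id \times u)^*\gamma, \qquad
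  \gamma \circ {}^t\Gamma_u = (u \times \id)_*\gamma.
\end{equation}
If $X$ is smooth and projective, $h^a$ also stands for the symmetric
correspondence $(\Delta_X)_*(h^a)$, which acts by intersection with
$h^a$.

\section{Splitting off the motive of the base}

For $0 \leq i \leq e$, put $\Phi_i = h^{e-i} \circ f^*$ and
$\Psi_i = f_* \circ h^i$. These are the components of maps
$$\bigoplus_{i=0}^e \CH_{l-i}(B) \xrightarrow{\ \Phi\ } \CH_l(X)
\xrightarrow{\ \Psi\ } \bigoplus_{i=0}^e \CH_{l-i}(B).$$
When $X$ and $B$ are smooth and projective, we use the same letters for
the correspondences $\Phi_i = h^{e-i} \circ {}^t\Gamma_f$ and
$\Psi_i = \Gamma_f \circ h^i$, and for the resulting morphisms
$$\bigoplus_{i=0}^e \h(B)(i) \xrightarrow{\ \Phi\ } \h(X)
\xrightarrow{\ \Psi\ } \bigoplus_{i=0}^e \h(B)(i).$$
Note that ${}^t\Phi_i = \Psi_{e-i}$. Let $\delta > 0$ be the degree of
the generic fibre of $f$, so that $f_*(h^e[X]) = \delta [B]$.

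\begin{lemma} \label{L:split}
  In both settings, $\Psi \circ \Phi$ is invertible.
\end{lemma}
\begin{proof}
  Put $c_{ij} = f_*(h^{e+i-j}[X]) \in \CH_{d_B+j-i}(B)$. On Chow
  groups, $\Psi_i \circ \Phi_j$ is multiplication by $c_{ij}$, by the
  projection formula. As a correspondence it is $(\Delta_B)_*c_{ij}$,
  by \eqref{E:graphs}. Now $c_{ij} = 0$ for $j > i$ for dimension
  reasons, and $c_{ii} = \delta[B]$. So $\Psi \circ \Phi$ is triangular
  with invertible diagonal entries.
\end{proof}

\section{On the fibres over arbitrary fields}

The hypothesis on the fibres will be used in the following form.

\begin{lemma} \label{L:fibres}
  Assume that $\CH_j(X_b) = \Q$ for all $b \in B(\Omega)$. Let $K$ be a
  field containing $k$ and let $w \in B(K)$. Then every class
  $\alpha \in \CH_j(X_w)$ of degree zero vanishes.
\end{lemma}
\begin{proof}
  The morphism $f$ and the embedding of $X$ come from a model
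  $X_0 \to B_0$ over a finitely generated subfield $k_0 \subseteq k$.
  There is a subfield $K_0 \subseteq K$, finitely generated over $k_0$,
  such that $w$ comes from a point $w_0 \in B_0(K_0)$ and $\alpha$ from
  a class $\alpha_0$ on $(X_0)_{w_0}$. Choose a $k_0$-embedding
  $K_0 \hookrightarrow \Omega$. It turns $w_0$ into a point
  $b \in B_0(\Omega) = B(\Omega)$, and $\alpha_0$ into a class of
  degree zero in $\CH_j(X_b)$. That class vanishes, because the degree
  is a non-zero linear form on this one-dimensional space. Extension of
  the base field is injective, so $\alpha_0 = 0$ and hence
  $\alpha = 0$.
\end{proof}

\section{A projective bundle formula with a remainder}

Let $T$ be a smooth equidimensional variety; we shall take
$T = \Spec k$ or $T = X$. Consider
$$g = \id_T \times f \ : \ T \times X \longrightarrow T \times B,$$
and keep the notation $h$ for the pullback of $h$ to $T \times X$. The
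fibre of $g$ over a point $w$ of the scheme $T \times B$ is the fibre
$X_w$ of $f$ over the induced $k(w)$-point of $B$. The \emph{relative
dimension} of an irreducible closed subvariety $V$ of $T \times X$ is
$\dim V - \dim g(V)$.

\begin{proposition} \label{P:moving}
  Let $J$ be a set of integers such that $\CH_j(X_b) = \Q$ for all
  $j \in J$ and all $b \in B(\Omega)$. Then $\CH_m(T \times X)$ is
  spanned by
  \begin{itemize}
  \item[(a)] the classes $h^{e-j}g^*\beta$, with $0 \leq j \leq e$ and
    $\beta \in \CH_{m-j}(T \times B)$, and
  \item[(b)] the classes of the $m$-dimensional irreducible
    subvarieties whose relative dimension is not in $J$.
  \end{itemize}
\end{proposition}
\begin{proof}
  Let $V \subseteq T \times X$ be an irreducible closed subvariety of
  dimension $m$. Let $W = g(V)$, with generic point $w$, and let
  $j = m - \dim W$. We show by induction on $\dim W$ that $[V]$ lies in
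  the span of (a) and (b). We may assume that $j \in J$. Then
  $j \leq e$, since a general fibre of $f$ has dimension $e$.

  As $T \times B$ is smooth, $g^*[W]$ is the image of a refined class
  $g^![W] \in \CH_{\dim W + e}(g^{-1}W)$; see \cite[\S 8.1]{Fulton}.
  (For flat $f$, this is just $[g^{-1}W]$.) Put
  $\theta = h^{e-j}g^![W] \in \CH_m(g^{-1}W)$. The refined projection
  formula \cite[Propositions 6.3 and 8.1.1(c)]{Fulton} gives
  $$g_*(h^j\theta) = g_*\big(h^e[T \times X]\big) \cdot [W]
  = \delta [W] \quad \text{in } \CH_{\dim W}(W).$$
  In other words, the restriction of $\theta$ to $X_w$ is a $j$-cycle
  of degree $\delta \neq 0$. So there is $c \in \Q$ such that
  $[V] - c\,\theta$ has degree zero on $X_w$, and therefore vanishes on
  $X_w$ by Lemma \ref{L:fibres}. Spreading out a rational equivalence
  from $X_w$ to $g^{-1}W$, we write $[V] - c\,\theta$ as a combination
  of subvarieties of $g^{-1}W$ which do not dominate $W$. The induction
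  hypothesis applies to these (there are none if $\dim W = 0$), and the
  image of $\theta$ in $\CH_m(T \times X)$ is of type (a).
\end{proof}

The case $T = \Spec k$ gives \cite[Theorem 3.2]{Vial}. We record it,
although it is not used later.

\begin{theorem} \label{T:bundle}
  Let $l \geq 0$. Assume that $\CH_{l-i}(X_b) = \Q$ whenever
  $0 \leq i \leq \min(l,d_B)$ and $b \in B(\Omega)$. Then
  $\Phi : \bigoplus_{i=0}^e \CH_{l-i}(B) \to \CH_l(X)$ and
  $\Psi : \CH_l(X) \to \bigoplus_{i=0}^e \CH_{l-i}(B)$ are
  isomorphisms.
\end{theorem}
\begin{proof}
  Take $m = l$ and $J = \{l-i : 0 \leq i \leq \min(l,d_B)\}$. There are
  no classes of type (b), so $\Phi$ is surjective. We conclude by Lemma
  \ref{L:split}.
\end{proof}

The case $T = X$ gives a decomposition of the diagonal.

\begin{corollary} \label{C:diagonal}
  Assume that $X$ and $B$ are smooth and projective, and that
  $\CH_l(X_b) = \Q$ for all $0 \leq l < n$ and all $b \in B(\Omega)$.
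  Then
  \begin{equation} \label{E:diagonal}
    \Delta_X = \sum_{j=0}^e \Phi_j \circ \beta_j + A
    \quad \text{in } \CH_d(X \times X),
  \end{equation}
  where $\beta_j \in \CH_{d-j}(X \times B)$, and $A$ is supported on
  $Y \times X$ for a closed subset $Y \subseteq X$ of dimension
  $\leq d-n$.
\end{corollary}
\begin{proof}
  Apply Proposition \ref{P:moving} to $\Delta_X$, with
  $J = \{0,\ldots,n-1\}$. By \eqref{E:graphs}, a class
  $h^{e-j}g^*\beta$ of type (a) equals $\Phi_j \circ \beta$. The image
  in $X \times B$ of a subvariety of type (b) has dimension
  $\leq d-n$, hence so does its image in the first factor $X$.
\end{proof}

\section{On the motive of the total space}

We need de Jong's theorem \cite[Theorem 4.1]{dJ} in the following form:
over a perfect field, every irreducible projective variety is the image
of a smooth projective variety of the same dimension. It turns a
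condition on supports into a factorisation.

\begin{lemma} \label{L:factor}
  Let $S$ and $T$ be smooth, projective and equidimensional, and let
  $s = \dim S$. Let $\gamma : \h(S) \to \h(T)(a)$ be supported on
  $Y \times T$, where $Y \subseteq S$ is closed of dimension
  $\leq s-n$. Then $\gamma$ factors through $\h(Z)(n)$ for some smooth
  projective variety $Z$ over $k$ of pure dimension $s-n$.
\end{lemma}
\begin{proof}
  We may assume that $Y$ is not empty. Suppose first that $k$ is
  perfect. Apply de Jong's theorem to each component of $Y$, multiply
  by a projective space to reach dimension $s-n$, and take the disjoint
  union. This gives $Z$ and a morphism $u : Z \to S$ with image $Y$.
  Since $Z \times T \to Y \times T$ is proper and surjective, there is
  $\gamma' \in \CH_{s-a}(Z \times T)$ with
  $$\gamma = (u \times \id_T)_*\gamma' = \gamma' \circ {}^t\Gamma_u,$$
  and ${}^t\Gamma_u \in \CH_{s-n}(S \times Z)$ is a morphism
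  $\h(S) \to \h(Z)(n)$.

  Suppose now that $k$ is imperfect, of characteristic $p$. Over its
  perfect closure $k'$ we obtain a factorisation through some
  $\h(Z')(n)$. For large $\nu$, the $p^\nu$-th powers of the
  coefficients of a set of equations for $Z'$ lie in $k$. The Frobenius
  twist $Z'^{(p^\nu)}$ is then $Z_{k'}$ for a smooth projective $Z$
  over $k$. The relative Frobenius $Z' \to Z_{k'}$ is a finite
  universal homeomorphism, so its product with any variety is bijective
  on Chow groups. By Yoneda's lemma, $\h(Z') \cong \h(Z_{k'})$. Thus
  $\gamma_{k'}$ factors through $\h(Z_{k'})(n)$. This factorisation
  descends to $k$, because extension from $k$ to $k'$ is bijective on
  Chow groups.
\end{proof}

We can now prove \eqref{E:dec}.

\begin{theorem} \label{T:main}
  Let $f : X \to B$ be a surjective morphism, not necessarily flat, of
  smooth projective varieties over $k$. Let $n \geq 0$, and assume that
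  $\CH_l(X_b) = \Q$ for all $0 \leq l < n$ and all $b \in B(\Omega)$.
  Then
  $$\h(X) \cong \bigoplus_{i=0}^{e} \h(B)(i) \oplus (Z,r,n)$$
  for some smooth projective variety $Z$ over $k$ of dimension $d-2n$
  and some idempotent $r \in \End(\h(Z))$.
\end{theorem}
\begin{proof}
  By Lemma \ref{L:split}, we may define
  $q = \id - \Phi \circ (\Psi \circ \Phi)^{-1} \circ \Psi$. This is an
  idempotent with $q \circ \Phi = 0$ and $\Psi \circ q = 0$, and
  $\h(X) \cong \bigoplus_{i=0}^e \h(B)(i) \oplus (X,q)$.

  Composing \eqref{E:diagonal} with $q$ on the left gives
  $q = q \circ A$. The transpose of \eqref{E:diagonal} reads
  $\Delta_X = \sum_j {}^t\beta_j \circ \Psi_{e-j} + {}^tA$, and
  composing it with $q$ on the right gives $q = {}^tA \circ q$. Hence
  $$q = q \circ q = q \circ A \circ {}^tA \circ q.$$

  By Lemma \ref{L:factor}, there is a smooth projective $S$ of pure
  dimension $d-n$ such that $A = \tau \circ \sigma$, with
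  $\sigma : \h(X) \to \h(S)(n)$ and $\tau : \h(S)(n) \to \h(X)$. Thus
  $A \circ {}^tA$ is the composite
  $$\h(X) \xrightarrow{\ {}^t\tau\ } \h(S)
  \xrightarrow{\ \sigma \circ {}^t\sigma\ } \h(S)(n)
  \xrightarrow{\ \tau\ } \h(X).$$
  The middle arrow is a cycle of dimension $\dim S - n = d-2n$ on
  $S \times S$, so the image of its support in the first factor has
  dimension $\leq \dim S - n$. By Lemma \ref{L:factor} again, it
  factors through $\h(Z)(n)$ with $Z$ smooth and projective of
  dimension $d-2n$.

  Therefore $q = \mu \circ \lambda$ for some
  $\lambda : \h(X) \to \h(Z)(n)$ and $\mu : \h(Z)(n) \to \h(X)$. Then
  $r = \lambda \circ q \circ \mu$ is an idempotent, and
  $\lambda \circ q$ and $q \circ \mu$ are mutually inverse isomorphisms
  between $(X,q)$ and $(Z,r,n)$.
\end{proof}

In particular, the decomposition of quadric fibrations used in
\cite[Corollary 4.4]{Vial} survives when the dimension of the fibres
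jumps.

\begin{corollary}
  Let $f : X \to B$ be a surjective morphism of smooth projective
  varieties whose geometric fibres are quadrics. Then \eqref{E:dec}
  holds with $n = \lfloor (e+1)/2 \rfloor$. The variety $Z$ has
  dimension $d_B - 1$ if $e$ is odd, and $d_B$ if $e$ is even.
\end{corollary}
\begin{proof}
  A quadric $Q$ over $\Omega$, smooth or not, has $\CH_l(Q) = \Q$ for
  $0 \leq l < \frac{1}{2}\dim Q$. Every fibre of $f$ has dimension at
  least $e$, so Theorem \ref{T:main} applies.
\end{proof}

\end{document}
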